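\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[boxsize=1ex,centertableaux]{ytableau}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Shapes with a product formula for plane partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which shapes have a product formula, like MacMahon's, for the volume generating function of plane partitions with bounded entries. A finite poset with a least or a greatest element has such a formula if and only if it is minuscule. This proves Proctor's conjecture on Gaussian posets for all such posets, among them all lattices and all connected truncated Young diagrams. The proof continues the generating function to negative values of the bound and expands it at $q=0$. The first terms of this expansion depend only on a few neighboring ranks, and they force the shape one rank at a time.
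\end{abstract}

\section{Introduction}

Product formulas for tableaux and plane partitions are rare, and a basic problem is to say which shapes have them. The model is MacMahon's formula. If $P$ is a rectangle, the plane partitions of shape $P$ with entries at most $m$ have the generating function
\begin{equation}\label{gauss}
Z_P(m)=\prod_{t\in P}\frac{1-q^{m+h(t)}}{1-q^{h(t)}},
\end{equation}
where $h(t)$ is the rank of the box $t$, counted from $1$. Stanley \cite{St} called a poset \emph{Gaussian} if it has a formula of this type, and asked which posets are Gaussian; see also the exercises on this topic in \cite[Ch.~3]{EC1}. Proctor \cite{Pr} showed that the posets attached to minuscule representations are Gaussian, and conjectured that there are no other connected examples. These \emph{minuscule posets} are the rectangles, the shifted staircases, the double-tailed diamonds and two exceptional shapes:
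$$\ydiagram{6,6,6,6}\;,\qquad \ydiagram{5,1+4,2+3,3+2,4+1}\;,\qquad \ydiagram{5,3+5}\;,\qquad \ydiagram{5,2+3,3+3,3+5}\;,\qquad \ydiagram{6,3+3,4+3,4+5,4+5,7+2,8+1,8+1,8+1}\;.$$

Truncated shapes renewed the question. Panova \cite{Pa} and Adin, King and Roichman \cite{AKR} found product formulas for the standard tableaux of several diagrams with their north-east corner removed. Panova reported numerical evidence that such shapes are very scarce, and asked whether the formulas point to representation theory. For bounded plane partitions we show that a product formula always comes from a representation. We allow formulas of a much more general form than \eqref{gauss}; see Section~\ref{s:def}.

\begin{theorem}\label{main}
Let $P$ be a finite poset with a least or a greatest element. Then $Z_P(m)$ has a product formula if and only if $P$ is minuscule.
\end{theorem}

The first step needs no assumption on least elements.

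\begin{theorem}\label{degree}
If $Z_P(m)$ has a product formula, then every element of $P$ covers at most two elements and is covered by at most two elements.
\end{theorem}

For the shapes of \cite{Pa,AKR} we obtain the following, where $\delta_n=(n,n-1,\dots,1)$.

\begin{theorem}\label{trunc}
Let $\mu\neq\emptyset$. Let $D$ be a truncated rectangle $n^r\setminus\mu$ with $l(\mu)<r$ and $\mu_1\le n-2$, or a connected truncated shifted staircase $\delta_n\setminus\mu$ with $l(\mu)<n$ and $\mu_1\le n-3$. Then $Z_D(m)$ has no product formula.
\end{theorem}

The proof has three steps. We first write $Z_P(m)$ as a polynomial in $q^m$. Formula \eqref{gauss} says that this polynomial vanishes at $m=-j$ to an order equal to the size of rank $j$. Next we expand near $m=-j$ in powers of $q$, which turns the vanishing into identities among the cover relations near rank $j$. Finally we use these identities to rebuild $P$ from the bottom.

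Two limits of the result should be stated. We do not rule out a connected Gaussian poset with several minimal elements, and this is what remains of Proctor's conjecture. Nor do we classify product formulas for the number of standard tableaux alone, which by \cite{Pa,AKR} exist for more shapes.

The facts on Gaussian posets in Proposition~\ref{basic} go back to Stanley \cite{St,EC1}. Proposition~\ref{signed} is a form of Brion's formula \cite{Br} for the order polytope, combined with reciprocity. The bookkeeping by clusters is borrowed from polymer models in statistical mechanics, see \cite{KP}. For more on minuscule posets see \cite{Ste}, and for a survey of product formulas of this kind see \cite{Ho}. We know of no earlier proof of Theorem~\ref{main}, even for distributive lattices.

\section{Background and definitions}\label{s:def}

All posets are finite, and $P^*$ is the dual of $P$. A diagram is a poset in which each box covers its left and upper neighbors. The \textbf{truncated} diagram $\lambda\setminus\mu$ is obtained from the straight or shifted diagram of $\lambda$ by deleting the last $\mu_i$ boxes of row $i$.

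The \textbf{height} $h(t)$ is the largest number of elements in a chain ending at $t$. Let $P_j$ be the set of elements of height $j$, let $a_j=|P_j|$, and let $P_{\le j}$ be the ideal of elements of height at most $j$. The poset is \textbf{graded} if all maximal chains have the same number of elements. We then denote this number by $H-1$ and call $h$ the rank. We write $|t|$ for the number of elements $s\le t$. The element $t$ is \textbf{thin} if these elements form a chain, that is, if $|t|=h(t)$. If $P$ has a least element and is not a chain, its \textbf{tail length} is the number $k$ with $a_1=\dots=a_k=1<a_{k+1}$.

A \textbf{plane partition} of shape $P$ is an order-reversing map $\pi:P\to\mathbb N=\{0,1,\dots\}$, and $|\pi|$ is the sum of its values. Put
$$Z_P(m)=\sum_{\pi\le m}q^{|\pi|},\qquad F_P=\sum_{\pi}q^{|\pi|}.$$
Let $\overline F_P$ be the analogous sum over strictly order-preserving maps $P\to\{1,2,\dots\}$. We say that $Z_P(m)$ has a \textbf{product formula} if for all large $m$
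$$Z_P(m)=C(q)\prod_i\bigl(1-q^{\alpha_im+\beta_i}\bigr)^{e_i},$$
where the rational function $C$ and the finitely many integers $\alpha_i>0$, $\beta_i$, $e_i$ do not depend on $m$. We call $P$ \textbf{Gaussian} if \eqref{gauss} holds for all $m\ge0$. In that case the number of linear extensions of $P$ is
\begin{equation}\label{ext}
e(P)=|P|!\,\lim_{q\to1}(1-q)^{|P|}F_P=\frac{|P|!}{\prod_t h(t)}.
\end{equation}

The \textbf{minuscule posets} are the rectangles (including chains), the shifted staircases $\delta_n$, the double-tailed diamonds with rank sizes $1^k,2,1^k$, and the two exceptional posets drawn above. The last two have $16$ and $27$ elements and tail lengths $3$ and $4$, and we call them $E_6$ and $E_7$. We use one published theorem: \emph{every minuscule poset is Gaussian} \cite{Pr}. It gives one direction of Theorem~\ref{main}.

\section{A signed sum over order ideals}

Summing over the order ideals $I$ of $P$, define
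$$G_P(u)=\sum_I u^{|I|}\,\overline F_I\,F_{P\setminus I}.$$

\begin{prop}\label{signed}
For $m\ge0$ we have $Z_P(m)=G_P(-q^m)$.
\end{prop}
\begin{proof}
The right side is the sum of $(-1)^{|I|}q^{|\ell|}$ over pairs $(I,\ell)$, where $\ell:P\to\mathbb N$ is greater than $m$ and strictly order-preserving on $I$, and is order-reversing off $I$. Suppose $\max\ell>m$. By a rule depending only on $\ell$, choose an element $t$ that is minimal among those where the maximum is attained. Moving $t$ into or out of $I$ is a sign-reversing involution. The remaining pairs have $I=\emptyset$ and $\ell\le m$.
\end{proof}

\begin{prop}\label{basic}
If $Z_P(m)$ has a product formula, then $P$, $P^*$ and all components of $P$ are Gaussian, and
\begin{equation}\label{G}
G_P(u)=\prod_{t\in P}\frac{1+uq^{h(t)}}{1-q^{h(t)}}.
\end{equation}
If $P$ is also connected, then it is graded and $a_j=a_{H-j}$ for all $j$.
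\end{prop}
\begin{proof}
The product formula determines $G_P$ at infinitely many points. Hence $G_P(u)=F_P\prod_{i=1}^{|P|}(1+\zeta_iq^{\gamma_i}u)$, with roots of unity $\zeta_i$ and rational $\gamma_i$. Put $u=yq^{-j}$. In the sum defining $G_P$, the lowest power of $q$ comes from the ideals between $P_{\le j-1}$ and $P_{\le j}$, and its coefficient is a power of $y$ times $(1+y)^{a_j}$. So exactly $a_j$ of the $\gamma_i$ equal $j$, and for these $\zeta_i=1$. Together with $G_P(-1)=1$ this gives \eqref{G} and \eqref{gauss}. Since $G$ is multiplicative over components, the same argument applies to each component.

Complementing entries gives $Z_{P^*}(m)=q^{m|P|}Z_P(m)|_{q\to1/q}$, which equals $Z_P(m)$ by \eqref{gauss}. So $P^*$ is Gaussian, with the same multiset of heights as $P$.

The top coefficient of \eqref{G} now reads $\overline F_P=q^{\sum h(t)}F_{P^*}$. Thus the injection $\sigma\mapsto\sigma+h$, from weakly to strictly order-preserving maps, is onto. Suppose $t$ covers $s$ and $h(t)>h(s)+1$. Adding $1$ to $h$ on $\{v\ge s\}\setminus\{t\}$ gives a strictly order-preserving map outside the image, a contradiction. So $h$ changes by one along each cover, and so does the height in $P^*$. The sum of the two heights is therefore constant on a connected $P$, which proves the last assertion.
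\end{proof}

\begin{lemma}\label{sizes}
Let $P$ be connected and Gaussian. Then $a_d\le a_i$ whenever $d\le i\le H-d$. If $P$ has tail length $k$, then $a_d\le2$ for all $d\le2k$.
\end{lemma}
\begin{proof}
Let $1\le d\le H/2$ and $0<i<H-d$. Choose $m\equiv-i \pmod{H-d}$. The polynomial \eqref{gauss} has no pole at a primitive root of unity of order $H-d$. Hence $a_{H-d}\le a_i+a_{i+H-d}$, that is,
$$a_d\le a_i+a_{d-i}.$$
For $i\ge d$ this is the first claim. The first rank $d$ with $a_d\ge3$, if there is one, satisfies $k<d\le H/2$. Taking $i=k$ shows that $d>2k$.
\end{proof}

The case $m=1$ of \eqref{gauss} counts ideals by size:
\begin{equation}\label{ideals}
\sum_Iq^{|I|}=\prod_{i\ge1}(1-q^i)^{a_{i-1}-a_i}.
\end{equation}

\begin{lemma}\label{small}
Let $P$ and $M$ be Gaussian, with the same $a_i$ for $i<N$. Suppose their ideals $\{t:|t|<N\}$ are isomorphic. Then $a_N-\#\{t:|t|=N\}$ is the same for both.
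\end{lemma}
\begin{proof}
By \eqref{ideals}, the number of ideals of size $N$ is $a_N$ plus a function of $a_1,\dots,a_{N-1}$. Such an ideal either lies in $\{t:|t|<N\}$ or is generated by one element with $|t|=N$.
\end{proof}

\section{Expansion around a rank}

Let $P$ be connected and Gaussian, and fix a rank $1\le j<H$. We call the elements of $P_j$ \textbf{central}. In a cover relation, the element whose rank is closer to $j$ is \textbf{inner} and the other is \textbf{outer}.

Given $\phi:P\to\mathbb N$, orient each cover relation towards its outer element if that element has the strictly larger value, and towards its inner element otherwise. Call $\phi$ \textbf{admissible} if no element has outgoing arrows both up and down. Let $R(\phi)$ be the number of elements with an outgoing arrow up, and $S(\phi)$ the number of sinks. With $\eps=1+y$, the \textbf{weight} of $\phi$ is
$$q^{|\phi|}\,y^{R(\phi)-R(0)}\,\eps^{S(\phi)-a_j}.$$

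\begin{prop}\label{expansion}
The sum $\Phi_j$ of the weights of all admissible $\phi$ is
\begin{equation}\label{Phi}
\Phi_j=\prod_{t}\frac1{1-q^{h(t)}}\prod_{h(t)>j}\bigl(1+yq^{h(t)-j}\bigr)\prod_{h(t)<j}\bigl(1+y^{-1}q^{j-h(t)}\bigr).
\end{equation}
In particular, no coefficient of $\Phi_j$, as a series in $q$, has a pole at $\eps=0$.
\end{prop}
\begin{proof}
The series $G_P(yq^{-j})$ is the sum of $y^{|I|}q^{|\ell|}$ over pairs $(I,\ell)$. Here $\ell$ is greater than $-j$ and strictly order-preserving on the ideal $I$, and is nonnegative and order-reversing off $I$. For every such pair, $\phi=\ell-\min(0,h-j)$ is nonnegative.

Fix $\phi\ge0$. The arrow between $t$ and a lower cover $s$ points up exactly when $\ell(s)<\ell(t)$. So a set $I$ forms a pair with $\ell$ if and only if it contains every element with an outgoing arrow up and no element with an outgoing arrow down. (The lower bounds on $\ell$ then hold automatically.) The sum of $y^{|I|}$ over these sets is $y^{R(\phi)}\eps^{S(\phi)}$ if $\phi$ is admissible, and $0$ otherwise. Divide by the term of $\phi=0$ and use \eqref{G}.
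\end{proof}

Call $t$ \textbf{raised} if $\phi(t)>0$. If $\phi$ is admissible, every noncentral inner neighbor of a raised element is raised, since otherwise it would have outgoing arrows in both directions.

Consider the Hasse diagram on the raised and the central elements. Each component that contains a raised element, with the restriction of $\phi$ to it, is a \textbf{cluster}. Its \textbf{base} $B$ is its set of central elements. An admissible $\phi$ is the same thing as a set of clusters with disjoint bases, and its weight is the product of their weights.

Introduce commuting variables $z_s$ for $s\in P_j$, with $z_s^2=0$. Let $\la f\ra$ be the sum of the coefficients of $f$ in the basis of squarefree monomials. Then
\begin{equation}\label{exp}
\Phi_j=\Bigl\la\exp\Bigl(\sum_{\text{clusters}}\text{weight}\cdot\prod_{s\in B}z_s\Bigr)\Bigr\ra .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{degree}]
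We may assume that $P$ is connected. Compare the coefficients of $q$ in \eqref{Phi}. Raising a central element contributes $1$. Raising an element $t$ of rank $j\pm1$ with $d=d(t)$ central neighbors contributes $y^d\eps^{1-d}$ above the center and $y^{-1}\eps^{1-d}$ below it. The right side gives $a_1+a_{j+1}y+a_{j-1}y^{-1}$. With $p=y/\eps$ and $\bar p=1-p$, the identity becomes
\begin{equation}\label{first}
\sum_{t\in P_{j+1}}\bigl(p+\dots+p^{d(t)-1}\bigr)+\sum_{t\in P_{j-1}}\bigl(\bar p+\dots+\bar p^{\,d(t)-1}\bigr)=a_j-a_1 .
\end{equation}
Each summand is convex on $[0,1]$, and strictly convex if $d(t)\ge3$. The sum is constant, so every $d(t)$ is at most $2$.
\end{proof}

An element of rank $j\pm1$ is an \textbf{edge} on the vertex set $P_j$ if it has two central neighbors, and a \textbf{loop} if it has one. We call it upper or lower according to its rank. Setting $p=1$ and $p=0$ in \eqref{first} shows that there are $a_j-a_1$ upper edges and $a_j-a_1$ lower edges. An element of rank $j\pm2$ is a \textbf{pendant} if it has a single inner neighbor and that neighbor is an edge. It is a \textbf{bridge} if its inner neighbors are two disjoint edges.

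The \textbf{loss} of a cluster with $S$ sinks is $|B|-S$, the exponent of $\eps^{-1}$ in its weight. Its \textbf{deficiency} is $|\phi|$ minus its loss.

\begin{lemma}\label{clusters}
Single edges have deficiency $0$, and all other clusters have positive deficiency. The clusters of deficiency at most $1$ are those in the table below, together with the stars. A star consists of a raised central vertex with $i\ge0$ upper and $i'\ge0$ lower edges leading to distinct vertices, and has weight $q^{1+i+i'}y^i\eps^{-i-i'}$. All values are $1$ unless stated otherwise.
$$\begin{array}{l|c|c}
\text{raised elements}&\text{upper}&\text{lower}\\ \hline
\text{an edge}&qy^2\eps^{-1}&qy^{-1}\eps^{-1}\\
\text{a loop}&qy&qy^{-1}\\
\text{an edge, with value }2&q^2y^2\eps^{-1}&q^2y^{-1}\eps^{-1}\\
\text{two edges with exactly one common vertex}&q^2y^3\eps^{-1}&q^2y^{-2}\eps^{-1}\\
\text{a pendant and its edge}&q^2y^2\eps^{-1}&q^2y^{-1}\eps^{-1}\\
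\text{a bridge and its edges}&q^3y^4\eps^{-2}&q^3y^{-2}\eps^{-2}\\
\text{the same, with value $2$ on the bridge}&q^4y^6\eps^{-3}&q^4y^{-3}\eps^{-3}
\end{array}$$
\end{lemma}
\begin{proof}
Let $U$ be the set of raised edges and loops, and let $\kappa$ be the number of components of the graph $(B,U)$. The deficiency equals
$$(S-1)+\bigl(|U|+\kappa-|B|\bigr)+\bigl(|\phi|-|U|-\kappa+1\bigr).$$
The first term is nonnegative because the arrows have no cycle. The second is nonnegative, and vanishes only if $U$ is a forest without loops. The third is nonnegative because, by Theorem~\ref{degree}, at least $\kappa-1$ further raised elements are needed to connect the components.

Suppose the third term is $0$. Then all values are $1$ and no central element is raised, so every element of $U$ is a sink and $|U|\le2$. This gives an edge, a loop, two edges on the same side with one common vertex, or a bridge.

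Suppose the third term is $1$. Then $S=1$ and $U$ is a forest without loops. If $|U|\le1$, we get a star, an edge with value $2$, or a pendant. If $|U|\ge2$, some element of $U$ is not a sink. It points either to a raised central vertex or to an outer neighbor of value $2$. That element carries the one spare unit and is the only sink, so all of $U$ points to it. We get a star or a bridge of value $2$.

The weights are read off from the arrows.
\end{proof}

\section{Local identities}

From now on $P$ is Gaussian with a least or a greatest element. By Proposition~\ref{basic} it has both, so $a_1=1$.

We encode a set of central elements by the product of its variables, and use the sign $+$ for upper objects and $-$ for lower ones. Let $\Gamma^\pm$ be the sum of the edges. We also view $\Gamma^\pm$ as a multigraph on $P_j$, with $a_j-1$ edges and all degrees at most $2$. Let $N^\pm$ be its number of double edges. Let $\Pi^\pm$, $V^\pm$ and $D^\pm$ be the sums of the bases of the pairs of edges with exactly one common vertex, of the pendants, and of the bridges. Let $\nu=\sum\nu_sz_s$ be the sum of all loops. Finally put
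$$\Delta=\Delta_j=\Gamma^+-\Gamma^-=\sum_{\{s,s'\}}\Delta_{ss'}z_sz_{s'},\qquad \partial_s\Delta=\sum_{s'}\Delta_{ss'}z_{s'},\qquad\rho_s=\sum_{s'}\Delta_{ss'}.$$
The condition $\Delta=0$ means that two central elements have as many common upper covers as common lower covers. It holds in all minuscule posets.

\begin{prop}\label{local}
The following hold at every rank $j$.
\begin{enumerate}
\item[(a)] $\sum_s\rho_s^2=\sum_{\{s,s'\}}\Delta_{ss'}^2$.
\item[(b)] If $a_j\le3$, then $\Delta=0$.
\item[(c)] If $\Delta=0$, then $D^+=D^-=0$ and $\la V^+\ra=\la V^-\ra$.
\item[(d)] If $\Gamma^+$ and $\Gamma^-$ have no isolated vertex, then $N^+-N^-=\la V^+\ra-\la V^-\ra+\sum_s\nu_s\rho_s$.
\item[(e)] If $\Delta=z_c(z_s-z_{s'})$ for distinct $c,s,s'$, and $D^-=0$, then $\la\Delta(V^+-V^-)\ra=1$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $\eps=q/x$, so that $y=-1+q/x$, and expand in $q$ with $x$ fixed. By Lemma~\ref{clusters}, the exponent in \eqref{exp} is $x\Delta+qK+O(q^2)$, where
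\begin{multline*}
K=-\nu-2\Gamma^+-\Gamma^-+\sum_sz_se^{-x\partial_s\Delta}+x\bigl(\Delta-\Pi^++\Pi^-+V^+-V^-\bigr)\\+x^2(1+x)D^++x^2(1-x)D^-.
\end{multline*}
No positive power of $x$ occurs on the right side of \eqref{Phi}. Therefore $\la e^{x\Delta}\ra=1$, and $\la e^{x\Delta}K\ra$ does not depend on $x$.

(a) We have $\la\Delta\ra=0$, and so $0=\la\Delta^2\ra=\sum\Delta_{ss'}^2-\sum\rho_s^2$.

(b) All monomials of degree at least $4$ vanish. So the coefficient of $x^2$ in $\la e^{x\Delta}K\ra$ is
$$\tfrac12\sum_s\la z_s(\partial_s\Delta)^2\ra=\tfrac12\sum_s\rho_s^2-\sum\Delta_{ss'}^2=-\tfrac12\sum\Delta_{ss'}^2 .$$

(c) Take the coefficients of $x^2$ and $x$ in $\la K\ra$.

(d) Since $\la\Delta z_s\ra=-\rho_s$ and $\sum\rho_s=0$, the coefficient of $x$ gives
$$\sum_s\nu_s\rho_s-\la\Delta(2\Gamma^++\Gamma^-)\ra-\la\Pi^+\ra+\la\Pi^-\ra+\la V^+\ra-\la V^-\ra=0 .$$
Each graph has $a_j-2$ vertices of degree $2$. Hence $\la\Pi^\pm\ra=a_j-2-2N^\pm$, and the number $\frac12\la(\Gamma^\pm)^2\ra$ of pairs of disjoint edges is $\binom{a_j-1}2-a_j+2+N^\pm$. As $\la\Delta^2\ra=0$, it follows that $\la\Delta\Gamma^+\ra=\la\Delta\Gamma^-\ra=N^+-N^-$. Substituting gives (d).

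(e) Here $e^{x\Delta}=1+x\Delta$. Every monomial of
$$\Pi^+-\Pi^-=\tfrac12\sum_vz_v\,\partial_v\Delta\;\partial_v(\Gamma^++\Gamma^-)$$
contains $z_c$, so its product with $\Delta$ is zero. The stars contribute only $-x^2$ in degrees two and higher. Thus the part of $\la e^{x\Delta}K\ra$ of degree at least $2$ is
$$x^2\Bigl(-1+\la\Delta(V^+-V^-)\ra+(1+x)\la(1+x\Delta)D^+\ra\Bigr).$$
This polynomial is zero. Put $x=-1$.
\end{proof}

We need one identity of higher order. It constrains rank $j+2$ when the lower ranks are known.

\begin{prop}\label{fourth}
Suppose $P_{\le j+1}\cong M_{\le j+1}$, where $M$ is a rectangle or a shifted staircase.
\begin{enumerate}
\item[(a)] If an element of $P_{j+2}$ covers two elements, then these have a common lower cover, or each has only one lower cover.
\item[(b)] At rank $j$ we have $\la V^+V^-\ra=0$.
\end{enumerate}
\end{prop}
\begin{proof}
We have $\Delta=0$, so there are no bridges, by Proposition~\ref{local}(c). Write the exponent in \eqref{exp} as $\sum q^iX_i$. By Lemma~\ref{clusters}, $X_1$ has no pole at $\eps=0$, $X_2=\eps^{-1}(V^+-V^-)+O(1)$, and $X_3=O(\eps^{-1})$. The coefficient of $q^4\eps^{-2}$ in $\Phi_j$ therefore gives
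\begin{equation}\label{four}
\tfrac12\la(V^+-V^-)^2\ra+[\eps^{-2}]\la X_4\ra=0 .
\end{equation}

We list the clusters with $|\phi|=4$ and loss at least $2$ that raise an element $w$ of rank $j+2$. Let $U$ be as in Lemma~\ref{clusters}. If $|U|=1$, the loss is at most $1$. If $|U|=3$, there are three sinks, and $|B|\ge5$ would require a bridge. So $|U|=2$. Since $|B|=4$ would again require a bridge, $|B|=3$ and there is one sink. Both elements of $U$ then point to a raised common vertex, or both point to $w$, which has value $2$. This leaves three kinds of clusters.
\begin{itemize}
\item The common vertex is raised and $w$ is a pendant on one of the two edges. The weight is $q^4y^2\eps^{-2}$ if the other edge is upper, and $q^4y\eps^{-2}$ if it is lower. These cancel at $y=-1$, because $\Gamma^+=\Gamma^-$.
\item The common vertex is raised and $w$ covers both edges. The weight is $q^4y^2\eps^{-2}$.
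\item The element $w$ has value $2$ and covers both elements of $U$. The weight is $q^4y^5\eps^{-2}$.
\end{itemize}
The last two kinds cancel when $w$ covers two edges. What remains is $-C$, where $C$ is the number of $w\in P_{j+2}$ covering an edge and a loop on a third vertex. All other clusters contributing to $[\eps^{-2}]X_4$ lie in $P_{\le j+1}$. By \eqref{four}, the quantity $\frac12\la(V^+-V^-)^2\ra-C$ is the same for $P$ and $M$.

In $M$ we have $C=0$ and $V^+=V^-$, and $V^-$ has at most one term. Indeed a rectangle has no pendants. In $\delta_n$ the pendants at rank $2i+1$ are the boxes $(i,i)$ and $(i+2,i+2)$, when $1\le i\le n-2$, and they have the same base. In $P$ we have $\la V^+\ra=\la V^-\ra\le1$ by Proposition~\ref{local}(c). Hence $-\la V^+V^-\ra-C=0$, and both terms vanish. Since there are no bridges, $C=0$ is statement (a).
\end{proof}

\section{Rectangles and shifted staircases}

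In this section $P$ has tail length $k=1$ or $2$. A \textbf{model} is a rectangle with both sides at least $2$ if $k=1$, and a shifted staircase $\delta_n$ with $n\ge3$ if $k=2$. We say that $P$ is \textbf{standard up to rank $j$} if $P_{\le j}\cong M_{\le j}$ for some model $M$. This holds for $j=k+1$. The graph $\Gamma^-$ at rank $j$ is then a path, which lists the boxes of that rank in order.

Let $\theta_i$ be the number of thin elements of rank $i$, and let $g_i$ be the number of other elements of rank $i$ with exactly one lower cover. By the count of upper edges,
\begin{equation}\label{growth}
a_{i+1}=a_i-1+\theta_{i+1}+g_{i+1},\qquad \theta_{i+1}+g_{i+1}\le2 .
\end{equation}
In a rectangle all $g_i$ vanish. In $\delta_n$ we have $g_i=1$ for odd $i$ with $5\le i\le 2n-1$, and $g_i=0$ otherwise.

\begin{lemma}\label{step}
Let $P$ be standard up to rank $j$, where $k<j<H$, with model $M$.
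\begin{enumerate}
\item[(a)] $g_{j+1}(P)=g_{j+1}(M)$.
\item[(b)] If $j\le H/2$, then $P$ has a thin element of rank $j$.
\item[(c)] If $\Delta_j=0$, then $P$ is standard up to rank $j+1$, except possibly when $M=\delta_n$ with $n\ge5$ and $j=2n-4$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Apply Lemma~\ref{small} with $N=j+1$, and use \eqref{growth}.

(b) Otherwise $\theta_{j+1}=0$ in both posets, so $a_{j+1}(P)=a_{j+1}(M)$. In a model with no thin element of rank $j$ we have $a_{j+1}<a_{j-1}$. This contradicts Lemma~\ref{sizes}.

(c) The elements of $P_{j+1}$ with two lower covers are as in $M$. Those with one lower cover sit on the ends of the path $\Gamma^-$, at most one on each end if $a_j\ge2$. Each thin end may or may not continue, and every choice occurs in some model. The only exception is that both ends continue when $k=2$ and $j=3$, and Lemma~\ref{sizes} excludes this.

By (a), it remains to place one element that is not thin, when $M=\delta_n$ and $j\ge4$ is even. In $M$ it sits on the end next to the diagonal. If the other end is thin, or if $a_j=1$, there is no choice. If $a_j\ge3$, the two ends are disjoint edges at rank $j-1$, and Proposition~\ref{fourth}(b) at that rank forces the same end as in $M$. The remaining case, $a_j=2$ and $n<j$, is the stated exception.
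\end{proof}

\begin{lemma}\label{flat}
If $P$ and $P^*$ are standard up to rank $j$, where $k<j\le H/2$, then $\Delta_j=0$.
\end{lemma}
\begin{proof}
Suppose $\Delta_j\ne0$. Then $a=a_j\ge4$ by Proposition~\ref{local}(b). Write the path $\Gamma^-$ as $s_1,\dots,s_a$, with $s_1$ thin, and abbreviate $z_{s_i}$ to $z_i$. The vertices $s_2,\dots,s_{a-1}$ have two lower covers and carry no lower loop. The other end is of one of two types.
\begin{itemize}
\item It is \emph{open} if it has one lower cover. This happens when $k=1$ and $s_a$ is thin, and when $k=2$ and $j$ is odd. There are then no lower loops.
\item It is \emph{closed} if it has two lower covers. It then carries the only lower loop.
\end{itemize}
We have $D^-=0$. Also $V^-=z_{a-1}z_a$ if $k=2$ and $j$ is odd, and $V^-=0$ otherwise. By Proposition~\ref{fourth}(a) at rank $j-1$, every upper edge is either some $s_is_{i+1}$ or the chord $s_1s_a$. The chord is possible only if $s_a$ is open.

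\emph{Step 1: $\Gamma^+$ has no isolated vertex.} If $v$ is isolated, all other vertices have degree $2$, so $\Gamma^+$ is a union of double edges. The vertex $v$ carries an upper loop. By Lemma~\ref{step}(a), either $v$ is thin, or $k=2$ and $j$ is even. In the second case, if $v$ is not thin, Proposition~\ref{fourth}(b) at rank $j-1$ gives $v\in\{s_{a-1},s_a\}$. If $v$ is an end of the path, then $\sum\rho_s^2=2$ and $\sum\Delta_{ss'}^2=a-1$, contrary to Proposition~\ref{local}(a). If $v=s_{a-1}$, the closed end $s_a$ has no possible neighbor.

\emph{Step 2: $\la V^+\ra\le\la V^-\ra$.} By Step 1, each vertex carries at most one upper loop. So we may choose the model $M$ to have the same thin elements of rank $j+1$ as $P$. Then $a_{j+1}(P)=a_{j+1}(M)$.

An element $w$ of rank $j+1$ that is not thin covers either two thin elements or an element that is not thin. Since $a\ge4$, in both cases $|w|\ge j+3$. Lemma~\ref{small} with $N=j+2$ now gives $g_{j+2}(P)=g_{j+2}(M)$, and this number equals $\la V^-\ra$. Every upper pendant is counted by $g_{j+2}(P)$.

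\emph{Step 3: the possible graphs.} Proposition~\ref{local}(d) and Step 2 give $N^+\le\sum\nu_s\rho_s$. A vertex with an upper loop has $\rho_s\le0$.

If $s_a$ is closed, it follows that $N^+\le1$, with equality only if $\rho_{s_a}=1$. As there is no chord and $\Delta\ne0$, some edge is double. So the double edge is $s_{a-1}s_a$, and $\Delta=z_{a-1}(z_a-z_{a-2})$. Here $V^+=V^-=0$, contrary to Proposition~\ref{local}(e).

If $s_a$ is open, then $N^+=0$. So $\Gamma^+$ is the cycle $s_1\cdots s_as_1$ with one edge of the path removed. By Proposition~\ref{local}(a) the removed edge meets the chord, so
$$\Delta=z_1(z_a-z_2)\qquad\text{or}\qquad\Delta=z_a(z_1-z_{a-1}).$$
For $k=1$ we have $V^+=V^-=0$, again contrary to Proposition~\ref{local}(e). So $k=2$ and $j$ is odd.

\emph{Step 4: $\Delta\ne z_1(z_a-z_2)$.} Since $g_{j+2}=1$, there is at most one thin element of rank $j+2$, by \eqref{growth}. Choose $M$ to have the same thin elements as $P$ up to rank $j+2$. We compare the coefficients of $q^5$ in $\Phi_{j-2}$ for the two posets.

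The functions $\phi$ supported on rank at most $j$ and on these thin elements contribute equally. Let $w$ be any other element. To raise $w$ we must raise all $t\le w$ of rank greater than $j-2$, and there are at least five of these. There are exactly five in only two cases. In the first, $w$ is thin of rank $j+3$ and the weight is $q^5y$. In the second, $w$ has rank $j+1$ and lies above exactly two elements of rank $j-1$. The weight is then $q^5y^r\eps^{2-r}$, where $r$ is the number of elements of rank $j-2$ below $w$.

The second case occurs for the edge $s_1s_2$ with $r=2$, for the edge $s_{a-1}s_a$ with $r=3$, and for the chord with $r=3$. So $M$ has one term $q^5y^3\eps^{-1}$ of this kind, and $P$ has two. The two coefficients cannot both be free of poles.

\emph{Step 5: $\Delta\ne z_a(z_1-z_{a-1})$.} In this case $s_1$ has two upper edges, so $\theta_{j+1}=g_{j+1}=0$ and $a_{j+1}<a_j$. By Lemma~\ref{sizes}, $j=H/2$. Steps 1--4 therefore apply to $P^*$ at the same rank. They show that the common vertex $s_a$ of the two edges of $\Delta$ is the end of $\Gamma^+$ that is not thin in $P^*$. Hence $V^+$, like $V^-$, is divisible by $z_a$. So $\Delta(V^+-V^-)=0$, contrary to Proposition~\ref{local}(e).
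\end{proof}

Two small posets survive these tests, and we exclude them by counting linear extensions. Suppose a middle rank is $\{s_1,s_2,s_3\}$, with $\Gamma^+=\Gamma^-$ the path $s_1s_2s_3$ and with no loops. Let $L$ be the part of lower rank, and suppose that the upper half of the poset is dual to the lower half. There are two ways to glue the halves: matching each $s_i$ with its own dual, or exchanging $s_1$ and $s_3$.

In any linear extension, all of $L$ precedes the second of the $s_i$, and all elements of higher rank follow it. Put $f_i=e(L\cup\{s_i\})$, and sort the extensions by the first and the last of the $s_i$. The two gluings have
\begin{equation}\label{glue}
e=(f_1+f_2+f_3)^2-f_1^2-f_2^2-f_3^2\qquad\text{and}\qquad e+(f_1-f_3)^2
\end{equation}
linear extensions. By \eqref{ext}, at most one of them is Gaussian when $f_1\ne f_3$.

\begin{prop}\label{short}
If $k=1$, then $P$ is a rectangle. If $k=2$, then $P$ is a shifted staircase.
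\end{prop}
\begin{proof}
We apply Lemmas~\ref{step} and~\ref{flat} alternately to $P$ and $P^*$. For $j\le H/2$ the exception in Lemma~\ref{step}(c) does not occur, by part (b). We get $\Delta_j=0$ for $j\le H/2$ in both posets, and hence for all $j$. Lemma~\ref{step}(c) then carries the induction to the top, and $P$ is a model, unless the exception occurs.

In the exceptional case, $P$ has the rank sizes of $\delta_n$ up to rank $2n-3$, so $H=2n$ by symmetry and Lemma~\ref{sizes}. Thus $P$ is obtained from $\delta_n$ by letting the box $(n-1,n-1)$ cover $(n-3,n)$ instead of $(n-2,n-1)$. The dual of this poset has no thin element of rank $6$. Lemma~\ref{step}(b) gives it one of rank $n$, so $n=5$.

Now $P$ and $\delta_5$ are the two gluings of the same halves, with $(f_1,f_2,f_3)=(9,5,7)$. By \eqref{glue}, $e(\delta_5)=286$ and $e(P)=290$. So $P$ is not Gaussian.
\end{proof}

\section{Longer tails and the exceptional shapes}

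\begin{prop}\label{long}
If $P$ has tail length $k\ge3$, then $P$ is a double-tailed diamond, $E_6$ or $E_7$.
\end{prop}
\begin{proof}
Below, the element with index $i$ has rank $k+i$. Rank $k+1$ consists of two elements $u_1,u_1'$, and exactly one element $u_2$ covers both. If $a_{k+2}=1$, then by Lemma~\ref{sizes} the rank sizes are $1^k,2,1^k$, and $P$ is a double-tailed diamond. Otherwise $a_{k+2}=2$, and we may assume that the second element $v_2$ covers only $u_1$.

We use Proposition~\ref{local}(b) and (c): at a rank of size $2$ there are as many upper pendants as lower ones. We also use \eqref{ideals}, by which the number of ideals of size $N$ is
\begin{equation}\label{count}
a_N\quad\text{for }N\le2k+1,\qquad a_N+1\quad\text{for }N=2k+2,\,2k+3 .
\end{equation}

At rank $k+1$ the tail gives a lower pendant, so some $u_3$ covers only $u_2$. Exactly one element $v_3$ covers both $u_2$ and $v_2$. By Lemma~\ref{sizes} there is nothing else in rank $k+3$.

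There are two ideals of size $k+4$, generated by $\{u_3\}$ and $\{u_2,v_2\}$. So $a_{k+4}=2$. One element $v_4$ of this rank covers $u_3$ and $v_3$. There is no lower pendant at rank $k+2$, so the other element $u_4$ covers only $u_3$.

Rank $k+5$ contains an element $v_5$ covering $u_4$ and $v_4$. Since $u_1'$ is a lower pendant at rank $k+3$, it also contains an element $v_5'$ covering only $v_4$. The only other possible element is an element $u_5$ covering only $u_4$.

There are three ideals of size $k+5$, generated by $\{u_4\}$, $\{u_3,v_2\}$ and $\{v_3\}$. By \eqref{count}, $a_{k+5}=2$ if $k=3$, and $a_{k+5}=3$ if $k\ge4$. Lemma~\ref{sizes} then excludes $k\ge5$. The ideals of size $k+6$ are generated by $\{u_4,v_2\}$, by $\{u_3,v_3\}$, and by $\{u_5\}$ if $u_5$ exists.

If $k=3$, then \eqref{count} gives $a_9=1$. By symmetry $H=12$, the remaining ranks have size $1$, and $P$ is determined. Since $E_6$ satisfies the same hypotheses, $P\cong E_6$.

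If $k=4$, then $a_9=3$ and \eqref{count} gives $a_{10}=2$. So $H=18$. The same argument determines the first nine ranks of $P^*$, and $\Delta_9=0$ by Proposition~\ref{local}(b). Hence $P$ is one of the two gluings along the path $u_5,v_5,v_5'$. A direct count gives $(f_1,f_2,f_3)=(65,33,45)$, so by \eqref{glue} they have $13110$ and $13510$ linear extensions. At most one is Gaussian, and so $P\cong E_7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Minuscule posets have product formulas by \cite{Pr}. Conversely, suppose $Z_P(m)$ has a product formula. By Proposition~\ref{basic}, $P$ is Gaussian and has a least element. It is a chain, or it has a tail length $k$, and then Propositions~\ref{short} and~\ref{long} apply.
\end{proof}

\section{Truncated shapes and posets with several minimal elements}

The top left box of a connected straight or shifted truncated diagram is its least element. By Theorem~\ref{main}, such a diagram has a product formula exactly when it is a minuscule poset. This can happen for a proper truncation: for example, $n^n\setminus\delta_{n-1}$ is a reflected shifted staircase. Under the hypotheses of Theorem~\ref{trunc} it does not.

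\begin{proof}[Proof of Theorem~\ref{trunc}]
Suppose that $Z_D(m)$ has a product formula.

The shape $D=n^r\setminus\mu$ has tail length $1$, so by Proposition~\ref{short} it is isomorphic to a rectangle. Its maximal thin elements have ranks $r$ and $n-\mu_1$, so these are the sides of the rectangle. The longest chain of that rectangle has $r+n-\mu_1-1$ elements, while $D$ has a chain with $r+n-1$ elements. This is a contradiction.

The shape $D=\delta_n\setminus\mu$ has tail length $2$ and $2n-1$ ranks, so it is isomorphic to $\delta_n$. But it has fewer boxes than $\delta_n$.
\end{proof}

By Proposition~\ref{basic} and Theorem~\ref{main}, Proctor's conjecture is now equivalent to the statement that every connected Gaussian poset has a least element. A counterexample would be graded and rank-symmetric, would satisfy the bounds of Theorem~\ref{degree}, and would have $a_1\ge2$. By \eqref{first}, each of its graphs $\Gamma^\pm$ would consist of $a_1$ paths together with some cycles. The expansion \eqref{exp} still holds for such a poset. However, the resulting identities are sums over all the paths, and we have not excluded cancellation between different paths.

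\end{document}
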